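# Normalisation by Evaluation up to Girard's Paradox

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend normalisation by evaluation (NBE) for intrinsically typed syntax to Martin-Löf type theory with Π, Σ, identity types, natural numbers and unrestricted large elimination, over an arbitrary system of universes. We prove normalisation, consistency and decidability of definitional equality whenever a graph associated with the universes has no cycle of a certain kind. This permits infinitely many proof-relevant impredicative universes nested inside one another. For universes with the usual closure properties the condition is exact: a cycle yields a closed term of the empty type and makes equality undecidable. The boundary is not determined by the function types alone. Placing identity types in the lowest universe can make a normalising hierarchy inconsistent.

## 1. Introduction

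Altenkirch and Kaposi [1] proved normalisation and decidability of equality for an intrinsic syntax with Π-types, a base type U and a family El. They left inductive types, universes and large elimination as a challenge. These are now understood for predicative hierarchies [5, 8], and for hierarchies with an impredicative sort at the bottom [9, 18, 26]. On the other hand, Girard's paradox [7, 12] shows that some hierarchies cannot be normalising.

In this paper we locate the boundary between the two situations. The normalising side is larger than the known cases: impredicativity need not be confined to the bottom of the hierarchy, even when types can be computed by recursion.

### 1.1 Specifying the result

A *signature* is a decidable set of *sorts* with four decidable relations.

- An *axiom* i : j provides a type of sort j which is a universe of the types of sort i.
- A *Π-rule* (i,j,k) provides Π A B in sort k, for A of sort i and B of sort j.
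- A *Σ-rule* (i,j,k) does the same for Σ A B, with both projections.
- An *Id-rule* (i,k) provides Id A a b in sort k, for A of sort i.

Every sort also has an empty type ⊥ and a type ℕ. These types and the identity types eliminate into every sort. The resulting theory is *normalising* if every type and every term, taken up to conversion, has exactly one normal form. Existence and uniqueness are called completeness and stability in [1]. The theory is *consistent* if ⊥ has no closed term.

A signature determines a directed graph on its sorts.

| Datum | Edges |
|---|---|
| axiom i : j | an *axiom edge* i → j |
| Π-rule (i,j,k) | an *inclusion edge* j → k and a *domain edge* i → k labelled j |
| Σ-rule (i,j,k) | inclusion edges i → k and j → k |
| Id-rule (i,k) | an *equality edge* i → k |

A *block* is a strongly connected component. A sort is *large* if it can be reached from a sort in its own block by one axiom edge followed by zero or more inclusion edges. Thus a large sort contains a universe of its own block.

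A *size edge* is an edge inside a block which is an axiom edge, an inclusion edge, or a domain edge labelled by a large sort of that block. A *Girard cycle* is a cycle of size edges containing an axiom edge.

We call a signature *closed* if the following hold.

- **(C1)** If i = j or i : j, then (i,j,j) and (j,i,j) are both Π-rules and Σ-rules.
- **(C2)** If there is a path from l to q, then there is an Id-rule (l,r) and a path from r to q without equality edges.

Paths may be empty. (C1) asks for the ordinary predicative products and sums. (C2) covers both customary treatments of equality: the Id-rules may be just the pairs (s,s), or these together with all (s,p) for a fixed sort p.

**Theorem 1.**

1. *If a signature has no Girard cycle, its theory is normalising and consistent, and equality of its types and terms is decidable.*
2. *If a closed signature has a Girard cycle, its theory is inconsistent and not normalising, and equality of its closed terms of type ℕ is undecidable.*

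So for closed signatures normalisation, consistency and decidability are equivalent. For finite closed signatures they can be tested in polynomial time.

As an example, take sorts 0, 1, 2, … with axioms n : n+1 and with all (i, j, max(i,j)) as Π-rules and Σ-rules. Given a computable function r with r(n) ≥ n, add the Π-rules (i,n,n) for i ≤ r(n). The sort n is *impredicative* if r(n) > n.

**Corollary 2.** *With the Id-rules (s,s), this theory is normalising if and only if the intervals [n, r(n)] of the impredicative sorts are pairwise disjoint. If the Id-rules (s,0) are added, it is normalising if and only if no sort other than 0 is impredicative.*

*Proof.* Both signatures are closed. Axiom edges increase the sort, and inclusion edges never decrease it.

Suppose the intervals are disjoint. In the first signature they are then the nontrivial blocks. Every decreasing edge is labelled by the least sort of its block, which is not large, so there is no Girard cycle. If instead n < n′ ≤ r(n) and n′ is impredicative, then n′ is large and n′ → n′+1 → n′ is a Girard cycle.

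The second signature has one block, whose large sorts are the positive ones. It has a decreasing size edge exactly when some n > 0 is impredicative, and then n → n+1 → n is a Girard cycle. ∎

For instance, with the Id-rules (s,s), every even sort may be impredicative over the next odd one.

### 1.2 NBE for nested impredicative universes

NBE for dependent types interprets a type by a proof-relevant predicate on its terms. The predicate at a universe stores predicates for the types in that universe. We therefore need semantic universes with the same closure properties as the syntactic ones.

Modest sets provide one impredicative universe, but that universe is not itself modest. We get further by changing the algebra of realisers. We enlarge it so that all assemblies constructed so far become modest while their function spaces are preserved. The old impredicative universe keeps its closure under the old products and is now an element of a new one. This step can be repeated.

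### 1.3 Structure of the proof and the paper

Sections 2 and 3 fix the metatheory and the object theory. Section 4 assigns levels to the sorts of a signature without Girard cycles. Section 5 defines renamings and normal forms. Section 6 constructs semantic universes for the levels. Section 7 defines the logical predicate together with quote and unquote, and section 8 derives part 1 of Theorem 1. Section 9 proves part 2.

### 1.4 Related work

Presheaf NBE goes back to [2]. The proof-relevant predicate and the stability argument come from [1], and the treatment of universes is Coquand's [8]. We present these internally to a presheaf category, following Bocquet, Kaposi and Sattler [5]. Sections 7 and 8 adapt this method. Our contributions are the criterion, the category in which the method is carried out, and the converse.

Kovács [17] studies general well-founded hierarchies. Felicissimo, Lennon-Bertrand and Leray [11] work over arbitrary level structures, but take reduction-free normalisation as a hypothesis.

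Axioms and Π-rules are the data of a pure type system [3]. For such systems, Melliès and Werner [19] give a semantic sufficient condition for normalisation. Roux and van Doorn [23] show that certain layered combinations preserve normalisation, which resembles our use of blocks. A recent preprint [21] proves that weak normalisation implies strong normalisation. Pure type systems have no inductive types or large elimination. The two theories in Corollary 2 have the same underlying pure type system.

Our realisers use a graph model [24] with κ-continuity, as in [4]. Iterated realisability goes back to Pitts [22]. Our paradox is a variant of Girard's argument with well-founded relations [7, 12]. Howe [15] obtained computation from that paradox, and Coquand and Herbelin [10] did so by replacing falsity with an answer type. We use their idea in section 9.

## 2. Metatheory and notation

We work in ZFC with infinitely many inaccessible cardinals. We write ≡ for equality in the syntax, that is, conversion.

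An *ambient category* is a locally cartesian closed category with finite coproducts and a natural numbers object. Its internal language is extensional type theory [13], and we call its morphisms *families* when we view them as dependent types. An *embedding* is a full and faithful functor preserving all this structure.

A *universe* in an ambient category is a family E over an object 𝒱. A family is *small* for it if it is isomorphic to a pullback of E.

We use the following standard facts on assemblies [20]. Let D be a total combinatory algebra. An assembly is a set X with a relation p ⊩ x between D and X such that every x has a realiser. A morphism is a function f *tracked* by some r ∈ D, meaning that p ⊩ x implies r·p ⊩ f(x). This gives an ambient category Asm(D), which is Set when D has one element.

Up to isomorphism, a family over X is a collection of assemblies Y_x, and the type formers are computed fibrewise. In particular, a dependent product consists of the tracked dependent functions, realised by their trackers.

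An assembly is *modest* if distinct elements have no common realiser. If D is nontrivial, modest assemblies are closed under Σ, binary sums, and products indexed by any assembly. All equality types are modest. We write ∇X for the set X with every element realised by everything. Every function into ∇X is tracked.

## 3. Object theory

The syntax is the initial model of a generalised algebraic theory with contexts Γ, substitutions Tms Γ Δ, types Ty_s Γ for every sort s, and terms Tm Γ A. It has the substitution calculus of [1]: a category with a terminal object, acting on types and terms, with context extension by a type of any sort. Contexts are uniquely lists of types.

The operations below exist in every context and commute with substitution. We use named variables and write B⟨a⟩ for instantiating a bound variable.

- For an axiom i : j there is U : Ty_j, with mutually inverse operations El : Tm U → Ty_i and c : Ty_i → Tm U.
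- For a Π-rule there are Π, lam and app, with β and η.
- For a Σ-rule there are Σ, pair, fst and snd, with β and η.
- For an Id-rule there are Id, refl and J. Given a motive C over (y : A, e : Id A a y), a term d : C⟨a,refl⟩ and p : Id A a b, we have J C d p : C⟨b,p⟩, with J C d refl ≡ d.
- For every sort there is ⊥, with absurd C : Tm ⊥ → Tm C.
- For every sort there is ℕ, with zero, suc, and the dependent eliminator ind with its two computation rules.

Motives may have any sort. Officially, each operation is labelled by all sorts involved and takes all its type parameters as arguments.

The initial model exists and has a dependent eliminator [16]. It can be presented by well-formed expressions modulo derivable equality [6], so its judgements are recursively enumerable.

The proof of part 1 treats the type formers independently, so ⊥ and ℕ may be left out. The theory of [1] then corresponds to two sorts, one axiom ∗ : □ and the four Π-rules (s,s′,□).

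## 4. Levels

We first observe that a path of size edges which contains an axiom edge ends in a large sort. The target of an axiom edge inside a block is large. Inclusion edges inside a block preserve largeness. Finally, there is an inclusion edge from the label of a domain edge to its target. In particular, every sort on a Girard cycle is large.

A *level* is a pair of natural numbers, ordered lexicographically.

**Lemma 3.** *For a finite signature without Girard cycles there are levels ℓ(s) = (b(s), h(s)) such that:*

1. *ℓ(i) < ℓ(j) for every axiom i : j;*
2. *ℓ(j) ≤ ℓ(k) for every inclusion edge j → k;*
3. *for every Π-rule (i,j,k), either ℓ(i) ≤ ℓ(k) or ℓ(j) ≤ (b(i),0) ≤ ℓ(k);*
4. *(b(i),0) ≤ ℓ(k) for every Id-rule (i,k).*

*Proof.* Number the blocks 1, …, N so that no edge decreases the number, and let b(s) be the number of the block of s. Let h(s) be the greatest number of axiom edges on a path of size edges ending in s. No such path repeats an axiom edge, so h(s) is finite. By the observation above, h(s) = 0 unless s is large.

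Items 1, 2 and 4 are immediate. For item 3 we may assume b(i) = b(k). If j is a large sort of this block, then i → k is a size edge and h(i) ≤ h(k). Otherwise j lies in an earlier block or has h(j) = 0, and the second alternative holds. ∎

## 5. Renamings and normal forms

Let Var Γ A be the set of positions in Γ whose weakened type is A. The category REN has contexts as objects and well-typed lists of variables as morphisms.

We define normal types NTy Γ A, neutral forms Ne Γ A t and normal forms Nf Γ A t by mutual induction. They are indexed by the type or term which they denote. An argument is *given normally* if it comes with a normal type or normal form, in the extended context when it binds variables.

- **Normal types** are obtained by applying U, Π, Σ, Id, ⊥ or ℕ to arguments given normally, or by applying El to a neutral form. Those headed by Id, ⊥, ℕ or El are *base* normal types.
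- **Neutral forms** are variables var x, and applications of app, fst, snd, J, absurd or ind. The principal argument has a neutral form and all others are given normally.
- **Normal forms** are obtained by applying c, lam, pair, refl, zero or suc to arguments given normally. In addition, neu(V,n) : Nf Γ A t whenever V : NTy Γ A is base and n : Ne Γ A t.

The arguments include the type parameters. Renamings act on all three families by structural recursion.

Forgetting the indices leaves a finite tree of labels and positions. In a fixed context, the tree determines the normal form, the type and the term. This follows by induction: each argument is determined by its subtree, in a context determined by the preceding arguments.

We now have presheaves Ty_s on REN, and families Tm, Var, NTy, Ne and Nf over them. For each context Γ we also have the presheaf TM_Γ = Tms(–,Γ), and the representable presheaf yΓ with its map into TM_Γ.

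By definition, y(Γ,A) ≅ Σ(ρ : yΓ). Var A[ρ]. The Yoneda lemma therefore identifies an internal function on Var X with an object having one more free variable of type X. So a binding argument is internally a function Y : Var X → Ty_s. Syntactic substitution gives Y⟨a⟩ for a : Tm X, and Y⟨x⟩ = Y x on variables. The same applies to terms and to two binders.

## 6. The semantic universes

Fix N ≥ 1 and H ≥ 0, and consider the levels (m,h) with 1 ≤ m ≤ N and h ≤ H. Given an embedding Φ into an ambient category, a *tower* over Φ consists of universes (𝒱_ℓ, E_ℓ) in that category with the following properties.

- **(T1)** Families in the image of Φ are ℓ-small for every ℓ.
- **(T2)** The ℓ-small families are closed under Σ, Π, binary sums and equality types.
- **(T3)** If ℓ < ℓ′, then the object 𝒱_ℓ and the family E_ℓ are ℓ′-small.
- **(T4)** Let X be (m,h)-small. Then its equality types are (m,0)-small, and so is every product over X of an (m,0)-small family.

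Each closure property is equivalent to smallness of one generic family. For products, this is the product family over Σ(a : 𝒱_ℓ). (E_ℓ a → 𝒱_ℓ′). Hence embeddings preserve (T1)–(T4).

### 6.1 Making assemblies modest

Let κ be inaccessible. Write Asm_κ(D) for the assemblies whose carrier lies in V_κ. If D ∈ V_κ, they are closed under the ambient structure of Asm(D).

**Lemma 4.** *If D ∈ V_κ is a total combinatory algebra, there are a nontrivial total combinatory algebra D′ and an embedding Φ : Asm_κ(D) → Asm(D′) whose values are modest. It leaves carriers unchanged.*

*Proof.* Put D′ = D × 𝒫(V_κ), with application

  (p,d)·(q,e) = ( p·q, { t | (q,a,t) ∈ d for some a ⊆ e } ).

Call a function D′ⁿ → D′ *admissible* if it satisfies two conditions.

- Its first component is an applicative polynomial over D in the first components of its arguments.
- With those components fixed, its second component is κ-continuous. That is, t belongs to its value at (e₁,…,eₙ) if and only if t belongs to its value at some (a₁,…,aₙ) with aᵢ ⊆ eᵢ and aᵢ ∈ V_κ.

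Constants, projections and application are admissible. Admissible functions are closed under composition because κ is regular. If G(x̄,y) is admissible and p̄ lists the first components of x̄, set

  ΛG(x̄) = ( λ\*q. G₁(p̄,q), { (q,a,t) | q ∈ D, a ∈ V_κ, t ∈ G₂(x̄,(q,a)) } ),

where λ\* is combinatory abstraction in D. This function is admissible, and continuity gives ΛG(x̄)·y = G(x̄,y). So D′ is a combinatory algebra in which every admissible function is representable.

Define ΦX on the carrier of X by

  (p,d) ⊩ x  if and only if  p ⊩ x and d = {x}.

This assembly is modest.

For an assembly Z over D′, let Z⁻ be the assembly over D obtained by keeping the first components of realisers. We claim:

  (∗) a function f is tracked as a map ΦX → Z if and only if it is tracked as a map X → Z⁻.

From left to right, take the first component of a tracker. Conversely, let r track f. For each p ⊩ x choose e(p,x) with (r·p, e(p,x)) ⊩ f(x). Then a representative of the admissible function

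  (p,d) ↦ ( r·p, ⋃{ e(p,x) | x ∈ d ∩ X, p ⊩ x } )

tracks f on ΦX.

Since (ΦY)⁻ = Y, claim (∗) makes Φ a full and faithful functor. It also transfers the universal properties of finite coproducts and of the natural numbers object.

Clearly Φ preserves the terminal object and equalisers, which are subsets. For a family Y over X, the identity function is an isomorphism between Φ(Σ X Y) and Σ (ΦX) (ΦY). One direction is tracked by (∗), and the other by

  ((p,d),(q,e)) ↦ (⟨p,q⟩, d × e).

Thus Φ preserves finite limits and acts fibrewise on families.

It remains to treat dependent products. Let Z be a family over Σ X Y and put F_x = (Π Y Z)_x. We show that the identity is an isomorphism between ΦF_x and (Π (ΦY) (ΦZ))_x, as families over ΦX.

A realiser of s in ΦF_x is turned into a tracker of s by currying the admissible function

  ((r,d),(q,e)) ↦ ( r·q, { s(y) | s ∈ d is a function, y ∈ e ∩ dom s } ).

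Conversely, if w = (w₁,w₂) tracks s₀ over D′, then w₁ tracks it over D, so s₀ ∈ F_x. Consider

  ((p,d), w) ↦ ( w₁, { s | for some x ∈ d ∩ X we have s ∈ F_x, and s(y) ∈ (w·(q,{y}))₂ for all y ∈ Y_x and q ⊩ y } ).

Membership of s is witnessed by one element of d, and by one element of w₂ for each of fewer than κ pairs (y,q). Hence this function is admissible. When d = {x} and w tracks s₀, its value is (w₁,{s₀}), as required. The isomorphism commutes with evaluation because it is the identity on carriers. ∎

The last tracker needs to know the index x. This is why an old impredicative universe need not be closed under products over the new objects.

### 6.2 Iteration

We build a tower by induction on N, starting from Set with no universes.

Suppose the first m−1 blocks of universes have been built in Asm(D). Choose an inaccessible κ such that D and these universes lie in V_κ, and transport them along the embedding of Lemma 4. Choose inaccessibles κ < λ₁ < … < λ_H and add the following universes.

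- 𝒱_(m,0) is ∇ of the set of partial equivalence relations on D′. The fibre over a relation is its set of classes, each realised by its members.
- 𝒱_(m,h), for h ≥ 1, is ∇ of the set of assemblies over D′ with carrier in V_{λ_h}. The fibre over an assembly is that assembly.

Every function into these objects is tracked. Hence a family is (m,0)-small exactly when its fibres are modest. For h ≥ 1 it is (m,h)-small exactly when its fibres have fewer than λ_h elements.

Properties (T2)–(T4) for the new universes follow from inaccessibility and the facts in section 2. The transported objects are modest, which gives the remaining instances of (T1) and (T3).

After N steps we have an ambient category ℰ with a tower over an embedding Φ : Set_κ → ℰ, where κ is now the first cardinal chosen.

### 6.3 Passing to presheaves

REN is countable, so R = Φ(REN) is an internal category in ℰ. Let 𝒫 be the category of internal presheaves on R.

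Finite limits, finite coproducts and the natural numbers object of 𝒫 are pointwise. Dependent products are given by the usual formula in the internal language of ℰ. Over an element x at stage Ψ, the product consists of the functions

  f : (Ω)(β : Ω → Ψ)(a : A(xβ)) → B(xβ,a)

which satisfy the naturality equations. Since Φ preserves these constructions, it induces an embedding, again written Φ, of the V_κ-valued presheaves on REN into 𝒫.

**Proposition 5.** *There is a tower in 𝒫 over this embedding.*

*Proof.* We use the construction of Hofmann and Streicher [14] inside ℰ. At stage Ψ, an element of the new 𝒱_ℓ assigns a code in the old 𝒱_ℓ to every β : Ω → Ψ, together with functorial restriction maps between the decodings. Restriction of such elements is by composition. The generic family decodes the code at the identity.

A family in 𝒫 is small for this universe if and only if its underlying family in ℰ is ℓ-small. One direction is clear. For the other, let χ classify the underlying family. Send x to the codes β ↦ χ(xβ), and transport the restriction maps along the given isomorphism. This assignment is natural in x.

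Property (T1) and the pointwise closure properties now follow from those in ℰ. The formula for products adds only quantification over morphisms of R and equations in the codomain, so the assertions about products follow as well. Finally, the new 𝒱_ℓ is built from R and the old 𝒱_ℓ and E_ℓ by Σ, Π and equality. This gives (T3). ∎

We may make 𝒫 small by cutting it off at one more inaccessible. We use the presheaves of section 5 in 𝒫 without writing Φ.

## 7. The logical predicate, quote and unquote

In this section the signature is finite and has no Girard cycle. We take the levels of Lemma 3 and a tower containing them, and work in the internal language of 𝒫.

### 7.1 Motives

For X : Ty_s, a *semantic type* X′ : Sem_s X consists of

    nf : NTy X
    P  : Tm X → 𝒱_ℓ(s)
    u  : {t} → Ne X t → E (P t)        (unquote)
    q  : {t} → E (P t) → Nf X t        (quote)

We write X′(t) for E (P t). A primed letter denotes a semantic object over the unprimed one, which we often leave implicit.

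The eliminator of the syntax will assign the following closed objects.

    Γ              a family Γ′ over TM_Γ
    σ : Tms Γ Δ    σ′ : (γ′ : Γ′ γ) → Δ′ (σ ∘ γ)
    A : Ty_s Γ     A′ : (γ′ : Γ′ γ) → Sem_s A[γ]
    t : Tm Γ A     t′ : (γ′ : Γ′ γ) → (A′ γ′)(t[γ])

The empty context is interpreted by the unit type, context extension by Σ, and substitution by composition. The laws of the substitution calculus follow from the laws of functions and pairs.

Every other operation is interpreted by applying a fixed semantic operation to the interpretations of its arguments at γ′. A binding argument B contributes the function a′ ↦ B′(γ′,a′). Both sides of a substitution law thus apply the same operation to the same arguments. Only the β and η laws remain to be checked.

For x : Var X put x̂ = u (var x). We define *read-back* ↓ by ↓X′ = nf for a semantic type, ↓a′ = q a′ for a semantic term, and ↓Y′ = λx. ↓(Y′ x̂) for a binding argument. The last clause is iterated for two binders.

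For each type former we give a predicate and show that it is small, as a family over all its parameters. We then fix a classifying map and an isomorphism once and for all. Constructors use this isomorphism and eliminators use its inverse, so we suppress it. The field nf is always the type former applied to the read-backs of its arguments.

### 7.2 Methods

**Functions.** The predicate at f is

    (a : Tm X)(a′ : X′(a)) → (Y′ a′)(app f a).

For a rule (i,j,k), this is a product of an ℓ(j)-small family over an ℓ(i)-small one. If ℓ(i) ≤ ℓ(k), it is ℓ(k)-small by (T2) and (T3). Otherwise Lemma 3 and (T4) make it (b(i),0)-small, hence ℓ(k)-small.

We interpret lam and app by abstraction and application, so β and η hold. We put

    u n  = λa′. u (app(↓X′, ↓Y′, n, ↓a′))
    q f′ = lam(↓X′, ↓Y′, λx. ↓(f′ x̂)).

The second line is a normal form of f by the syntactic η law.

**Pairs.** The predicate at p is Σ(a′ : X′(fst p)). (Y′ a′)(snd p). It is small by item 2 of Lemma 3. Pairing and projections are interpreted by pairing and projections, so β and η hold. We put

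    u n        = ( u (fst(↓X′, ↓Y′, n)), u (snd(↓X′, ↓Y′, n)) )
    q (a′, b′) = pair(↓X′, ↓Y′, ↓a′, ↓b′).

**Universes.** For an axiom i : j, the predicate at t is Sem_i (El t). It is ℓ(j)-small by (T1)–(T3), since ℓ(i) < ℓ(j). Both El and c are interpreted by the identity, and q X′ = c(↓X′).

For a neutral n, the semantic type u n has normal type El n and predicate Ne (El t). Its unquote is the identity and its quote is neu(El n, –).

**The empty type.** The predicate is Ne ⊥, with u n = n and q n = neu(⊥,n). The eliminator is

    absurd′ C′ n = u (absurd(↓C′, n)).

**Natural numbers.** The predicate at t is

    Σ(k : ℕ)(t₀ : Tm ℕ). (t = sucᵏ t₀) × ((t₀ = zero) + Ne ℕ t₀),

where k ranges over the natural numbers object. It is small by (T1) and (T2). Write its elements as (k,zero) and (k,n). We put

    zero′ = (0, zero)        suc′ (k, w) = (k+1, w)        u n = (0, n)
    q (k, zero) = sucᵏ zero        q (k, n) = sucᵏ (neu(ℕ, n)).

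The eliminator I = ind′ C′ z′ s′ is defined by induction on k:

    I (0, zero) = z′
    I (0, n)    = u (ind(↓C′, ↓z′, ↓s′, n))
    I (k+1, w)  = s′ (k, w) (I (k, w)).

The first and last clauses are the computation rules. Induction in 𝒫 is available for every family, so the sort of the motive is unrestricted.

**Identity types.** The predicate at p : Tm (Id X a b) is

    ( Σ(e : (a,a′) = (b,b′)). p = refl )  +  Ne (Id X a b) p.

The equation e lives in an ℓ(i)-small type. For an Id-rule (i,k), the predicate is therefore ℓ(k)-small by (T4) and item 4 of Lemma 3.

We interpret refl by the left injection and u by the right one. In the left case, equality reflection identifies (b,b′) with (a,a′) and p with refl. So we can put

    q (inl _) = refl(↓X′, ↓a′)
    q (inr n) = neu(Id(↓X′, ↓a′, ↓b′), n)
    J′ C′ d′ (inl _) = d′
    J′ C′ d′ (inr n) = u (J(↓X′, ↓a′, ↓C′, ↓d′, ↓b′, n)).

The third line is the computation rule. This completes the methods.

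## 8. Normalisation and its consequences

**Existence.** By recursion on Γ we assign to every ρ : yΓ an element ρ̂ : Γ′ ρ. At the empty context it is trivial, and to (ρ,x) we assign (ρ̂,x̂). For t : Tm Γ A we obtain a global element

    λρ. ↓(t′ ρ̂)  :  (ρ : yΓ) → Nf A[ρ] t[ρ].

Its type lies in the image of the embedding Φ. So it comes from a unique section of ordinary presheaves. By the Yoneda lemma, this section is ρ ↦ (norm t)[ρ] for a unique norm t : Nf Γ A t. In the same way, λρ. ↓(A′ ρ̂) gives norm A : NTy Γ A.

**Uniqueness.** We prove the following by simultaneous structural induction on V, v and n.

    V : NTy Γ A     implies   ↓(A′ ρ̂) = V[ρ]
    v : Nf Γ A t    implies   ↓(t′ ρ̂) = v[ρ]
    n : Ne Γ A t    implies   t′ ρ̂ = u (n[ρ])

The case of a variable is the definition of ρ̂. In the other cases, the induction hypotheses say that each argument given normally reads back to its given normal form. This includes binding arguments, because the environment assigned to (ρ,x) is (ρ̂,x̂). The conclusion then follows from three properties of the clauses in section 7.2.

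1. The read-back of a type former or constructor is the same symbol applied to the read-backs of its arguments.
2. An eliminator applied to u n gives u of the same symbol, applied to n and the read-backs of its other arguments. For El, the resulting semantic type has normal type El n.
3. At Id, ⊥, ℕ and at a semantic type of the form u n₀, we have q (u n) = neu(nf,n).

Consequently V = norm A and v = norm t.

**Infinite signatures.** A Girard cycle in a subsignature is a Girard cycle in the whole signature. Every type, term, equation and normal form involves only a finite subsignature. So existence is inherited from the finite case. Two normal forms of one term are already normal forms of one term over some finite subsignature, so uniqueness is inherited as well. The same holds for types.

**Decidability.** The relation "τ is the tree of a normal form of t" is recursively enumerable, and each t has exactly one such tree. Hence the tree can be computed. By section 5, two terms are equal if and only if their trees coincide, and likewise for types.

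**Consistency.** This step applies to any normalising theory of section 3. Uniqueness of normal types shows that ⊥ differs from the type of each normal form headed by a constructor. A closed term of ⊥ would therefore have a neutral form. But following principal arguments in a neutral form leads to a variable, and the empty context has none.

This proves part 1 of Theorem 1.

## 9. Running a Girard cycle

Now let the signature be closed, with a Girard cycle

  i → j = l₀ → l₁ → … → lₙ = i

whose first edge is an axiom i : j. By (C1) every sort has an inclusion loop, so we may assume n ≥ 1. Also by (C1), every axiom edge is parallel to an inclusion edge. So we may assume that the later edges are inclusion or domain edges. We write U for the universe of the first axiom and omit El and c.

If s → s′ is an inclusion edge, each type A of sort s is a definitional retract of a type of sort s′. Depending on the rule, we take ℕ → A, ℕ × A or A × ℕ.

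We perform one construction with two choices of *answer types*: O_s = ⊥ in every sort, or O_s = ℕ in every sort. The eliminators give coercions between the O_s. In the second case these preserve numerals. An *answer* is a term of O_i.

All claims about the behaviour of terms concern the second choice. For closed answers, write t ⇝ t′ if t′ ≡ a implies t ≡ a for every numeral a. This relation is transitive and contains conversion.

### 9.1 Packing telescopes

A type T *packs* a telescope Δ if there is a term ⟨δ⟩ : T over δ : Δ, together with an operation forming answers `let ⟨δ⟩ = e in k` from a term e : T and an answer k over Δ. Both must commute with substitution. We require

    let ⟨δ⟩ = ⟨d⟩ in k   ≡   co(k[d]),

where co is a composite of coercions. For closed answers, the left side is therefore related by ⇝ to k[d]. Every type packs itself, and packings compose.

**Lemma 6.** *If a type of sort s packs Δ, and there is a path from s to s′ without equality edges, then a type of sort s′ packs Δ. Every nonempty telescope whose sorts lie on the cycle is packed by a type ⟨Δ⟩ of sort i.*

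*Proof.* Let T pack Δ. Along an inclusion edge, use the retraction above. Along the domain edge of a rule (s,t,s′), use (T → O_t) → O_s′, with

    ⟨δ⟩′               =  λh. co(h ⟨δ⟩)
    let ⟨δ⟩′ = e in k  =  co(e (λz. co(let ⟨δ⟩ = z in k))).

The required equation follows by β.

For the second claim, use induction on the length. Given (x : A, Δ) with A of sort s, pack Δ in sort s, form the Σ-type by (C1), and follow the cycle to i. ∎

We fix the paths once and for all, so ⟨Δ⟩ commutes with substitution. Patterns ⟨…⟩ in binders abbreviate uses of `let`. Define the following types of sort i:

    ¬Δ = ⟨Δ⟩ → O_i          Δ ⇒ Θ = ¬(Δ, K : ¬Θ).

Elements of Δ ⇒ Θ are *procedures*. In a procedure with continuation K, `return θ` means K⟨θ⟩. The call `θ ← h(d); k` means h⟨d, λ⟨θ⟩. k⟩.

A closed call h(d) *returns* θ if h⟨d,K⟩ ⇝ K⟨θ⟩ for every closed K. It *stops with* the numeral a if h⟨d,K⟩ ≡ a for every closed K. A closed sequence of calls and `let`s can thus be executed from left to right, up to ⇝. We write ι for any procedure which just returns its last argument.

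### 9.2 Well-founded structures

Let A be a closed type whose sort lies on the cycle, and let x < y be a family of sort i over x, y : A. A *descent*, in any context, consists of a family P of sort i over A, a procedure

    next : (x : A, P x) ⇒ (y : A, y < x, P y),

a starting point x₀, and a state s₀ : P x₀. A *structure* is such a pair (A,<) with an operation w which sends each descent to an answer and commutes with substitution.

A *chain* of length N consists of closed terms x₀, …, x_N and r_k : x_k < x_{k−1} for 1 ≤ k ≤ N. A closed descent starting at (x₀,s₀) *follows* the chain *with result* a if there are closed states s₁, …, s_N such that

- next(x_{k−1}, s_{k−1}) returns (x_k, r_k, s_k) for 1 ≤ k ≤ N, and
- next(x_N, s_N) stops with a.

The chain is *accepted* if, for every a and every such descent, w of that descent is convertible to a.

A *map* of structures consists of a term e(x), over a variable x, and a term m(r) : e(x) < e(y), over x, y and r : x < y. Maps compose, and they send chains to chains.

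**Lemma 7.** *Let l → k be one of the later edges of the cycle, and let A be a structure of sort l. There are a structure A⁺ of sort k and a map (e,m) into it such that:*

1. *there are a closed term ∞ : A⁺ and a term of e(x) < ∞ over x : A;*
2. *the image of a chain is accepted if its length is 0 or its tail x₁, …, x_N is accepted.*

*Proof.* For a domain edge let t be its label, and for an inclusion edge let t = l. In both cases t is large. So a universe of types of sort q, for some q in the block, is a retract of a closed type Ω of sort t. For a domain edge put A⁺ = A → Ω. For an inclusion edge let A⁺ be a type of sort k having A → Ω as a retract.

Thus v : A⁺ and x : A give a type v(x) of sort q. Every family T of sort q over A gives a term {y | T y} with {y | T y}(x) ≡ T x. There is a path from q to i without equality edges, so some type x ∈ v of sort i packs v(x).

The sorts l and q lie in one block. By (C2) and Lemma 6, some type T(x,y) of sort q packs Id A x y. Define

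    e(x)  = {y | T(x,y)}
    ∞     = {y | O_q}
    v < v′ = ⟨x : A, x ∈ v, (y : A, y ∈ v′) ⇒ x < y⟩.

Then y ∈ e(x) packs Id A x y. For r : x < x′ put

    m(r) = ⟨x, ⟨refl⟩, λ(y, ⟨p⟩). return (transport of r along p)⟩.

For item 1 use x and ⟨refl⟩, with the procedure which unpacks its argument of type y ∈ ∞ and gives the coerced contents as its answer.

Given a descent (Q, next, v₀, s₀) in A⁺, define P x = ⟨v : A⁺, Q v, x ∈ v⟩ and

    next_A(x, ⟨v, s, μ⟩) =
        (v′, ⟨x′, μ′, h⟩, s′) ← next(v, s);
        r ← h(x, μ);
        return (x′, r, ⟨v′, s′, μ′⟩)

    w⁺(Q, next, v₀, s₀) =
        (v₁, ⟨x₁, μ₁, h⟩, s₁) ← next(v₀, s₀);
        w(P, next_A, x₁, ⟨v₁, s₁, μ₁⟩).

Suppose the given descent follows the image of a chain with result a. If the length is 0, the first call in w⁺ stops with a.

Otherwise w⁺ of the descent is related by ⇝ to w of the derived descent. The derived descent follows the tail with result a, through the states ⟨e(x_k), s_k, ⟨refl⟩⟩. Indeed, the procedure in m(r_{k+1}) is called on (x_k,⟨refl⟩), and so returns r_{k+1}. This proves item 2. ∎

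**Lemma 8.** *There is a structure W of sort j such that every structure of sort i has a map to W which sends accepted chains to accepted chains.*

*Proof.* For X : U and R : X → X → U, the components of a descent form a telescope, with P : X → U. Let WF(X,R) be its negation. By (C1), the type

    W = Σ(X : U)(R : X → X → U). WF(X,R) × X

has sort j. For ξ = (X,R,w,x) and η = (Y,S,w′,y), define

    Mon f = (z, z′ : X, R z z′) ⇒ S (f z) (f z′)
    ξ < η = ⟨f : X → Y, Mon f, S (f x) y⟩.

Let (Q, next, η, s₀) be a descent in W, with η as above. For z : Y put

    P z = ⟨ξ : W, Q ξ, f : X → Y, Mon f, (z′ : Y, S z′ (f x)) ⇒ S z′ z⟩,

where X and x are components of ξ. Writing x′ for the point of ξ′, define

    next_Y(z, ⟨ξ, s, f, μ, g⟩) =
        (ξ′, ⟨f′, μ′, r⟩, s′) ← next(ξ, s);
        r′ ← μ(f′ x′, x, r);
        r″ ← g(f (f′ x′), r′);
        return (f (f′ x′), r″, ⟨ξ′, s′, f ∘ f′, μ ∘ μ′, ι⟩).

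Here μ ∘ μ′ calls μ′ and then μ. We define w_W of the given descent by applying the component w′ of η to

    (P, next_Y, y, ⟨η, s₀, id, ι, ι⟩).

Now let (A,<,w) be a structure of sort i. Applying w to the generic descent and abstracting gives a closed term ŵ : WF(A,<). Its application to a closed descent is related by ⇝ to w of that descent. Put

    e(x) = (A, <, ŵ, x)          m(r) = ⟨id, ι, r⟩.

Suppose a descent follows the image of a chain. In each state of the derived descent, f is convertible to the identity, g is ι, and μ is a composite of copies of ι. Both auxiliary calls therefore return r unchanged. So the derived descent follows the original chain with the same result. ∎

### 9.3 Closing the cycle

Start from W, apply Lemma 7 along the n later edges, and return to W by Lemma 8. We obtain a map (F,M) from W to itself.

Let b₀ be the image in W of the last element ∞, and put b_{k+1} = F(b_k). Item 1 of Lemma 7 gives a closed term r₁ : b₁ < b₀. Hence we have r_{k+1} = M(r_k) : b_{k+1} < b_k for every k ≥ 1.

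**Inconsistency.** Take the answer types to be ⊥. The family P b = (F(b) < b) and the procedure

    next(b, r) = return (F(b), r, M(r))

give a closed descent starting at (b₀,r₁). Applying w_W gives a closed term of ⊥. By section 8, the theory is not normalising.

**Undecidability.** Take the answer types to be ℕ.

Suppose all proper suffixes of a chain in W are accepted. By Lemma 7, all suffixes of its image under the first map are accepted, including the whole image. Lemmas 7 and 8 show that each later map preserves this. So the image of the chain under (F,M) is accepted.

It follows by induction on N that every chain b_k, …, b_{k+N} with k ≥ 1 is accepted. This chain is the image of b_{k−1}, …, b_{k+N−1}, whose proper suffixes are shorter chains of the same kind.

Given a Turing machine, let g(k) be 1 if it accepts within k steps, 2 if it rejects within k steps, and 0 otherwise. This function is primitive recursive. From the machine we can compute a term which represents it on numerals. Put P b = ⟨k : ℕ, F(b) < b⟩ and

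    next(b, ⟨k, r⟩) = case g(k) of
        zero  ↦ return (F(b), r, ⟨suc k, M(r)⟩)
        suc a ↦ a.

Let t be w_W of the descent starting at (b₁,⟨0,r₂⟩). If the machine first halts at step N, this descent follows b₁, …, b_{N+1} with result g(N) − 1. Thus t ≡ 0 if the machine accepts, and t ≡ 1 if it rejects.

Finally we check that 0 ≢ 1. We interpret the syntax in the untyped λβη-calculus with surjective pairing. Types and terms both become untyped terms, and substitutions become lists of them.

- Type formers, refl and absurd become a fixed closed term.
- El and c become the identity.
- Functions and pairs are interpreted as themselves.
- J returns its method.
- zero and suc are Scott-encoded, and ind is defined with a fixed-point combinator.

All equations of section 3 hold in this model. The untyped calculus is conservative over λβη [25], so it does not identify the numerals 0 and 1.

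A decision procedure for t ≡ 0 would therefore separate the accepting machines from the rejecting ones. These sets are recursively inseparable. This proves part 2 of Theorem 1.

## 10. Conclusions and further work

The normalisation theorem of [1] extends to Martin-Löf type theory with large elimination over every signature without a Girard cycle. Among closed signatures it extends no further: normalisation, consistency and decidability fail together. The positive result rests on one operation, which makes a category of assemblies modest without changing its dependent products.

Part 1 needs no closure assumption, but part 2 does. We have not classified the signatures which contain a Girard cycle and violate (C1) or (C2). We have also not treated W-types or implicit cumulativity.

Our metatheory is classical and uses inaccessible cardinals, and the proof has not been machine-checked. It would be useful to know how much of this strength the nested impredicative hierarchies require.
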